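# Bar lengths, cores and quotients for every modulus

Claude

*Autonomous unpublished manuscript*

**Abstract.** For odd $d$, Gramain and Olsson decomposed the bar lengths of a strict partition into those of its $\bar d$-core and modified bar lengths of its quotient. We prove such a decomposition for every $d\ge1$, by an explicit bijection, and give it a cancellation-free form. We then determine exactly which bar lengths are common to all partitions obtained from a given strict partition by adding bars of length divisible by $d$. This yields a converse to the Gramain–Olsson containment theorem, and its optimal replacement for the classical cores when $d$ is even.

## 1. Introduction

A strict partition $\lambda$ is a finite set of positive integers, with sum $|\lambda|$ and cardinality $\ell(\lambda)$. Put $\zeta(\lambda)=|\lambda|-\ell(\lambda)$. The multiset $\mathcal B(\lambda)$ of its $|\lambda|$ bar lengths gives the degree of the corresponding spin character by Morris's formula [M]:
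$$f(\lambda)=2^{\lfloor\zeta(\lambda)/2\rfloor}\,|\lambda|!\Big/\prod_{b\in\mathcal B(\lambda)}b .$$

**Previous results.** Bessenrodt, Gramain and Olsson [BGO] proved that the hook lengths of an ordinary partition are those of its $d$-core together with modified hook lengths of its quotient. Chlouveraki, Gramain and Jacon [CGJ] related this to the generalised hooks of [CJ] and factorised Schur elements in type $A$.

For strict partitions the best result known to us is [GO, Theorem 4.1]: for **odd** $d\ge3$,
$$\mathcal B(\lambda)=\mathcal B(\bar c_d(\lambda))\uplus\widetilde{\mathcal B}(\bar q_d(\lambda)),\qquad\text{and hence}\qquad \mathcal B(\bar c_d(\lambda))\subseteq\mathcal B(\lambda).$$
Here $\bar c_d(\lambda)$ is the bar core, $\bar q_d(\lambda)$ is the quotient partition, and $\widetilde{\mathcal B}$ denotes modified bar lengths. The containment implies that the bar core of a bar core is again one [O, GN], and also the bar-weight inequality of [Y]. These results likewise assume odd moduli.

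The obvious extension to even $d$ is false. Removing a $4$-bar from $(5,2)$ leaves $(2,1)$, which has no bar of length divisible by $4$. But $3\in\mathcal B(2,1)$, while $\mathcal B(5,2)=\{7,5,4,2,2,1,1\}$. For even $d$ there are three inequivalent notions of core, compared in [CHNS].

**New results.** Precise statements are in Section 2.

- Theorem 1 removes the parity hypothesis from the Gramain–Olsson theorem, using what we call the reduced core. The case $d=4$ gives a relative bar formula for $2$-blocks.
- Theorem 2 expresses the bar lengths outside the core directly through the boxes of the quotient, with an explicit bijection.
- Theorem 3 is the best possible containment theorem with an *arbitrary* strict partition in place of the core. Corollary 4 is the resulting converse.
- Theorem 5 gives the best possible containment for the classical cores with $d$ even.
- Theorem 6 shows that, within a single block, the containment is optimal up to an error bounded independently of the weight.

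Theorems 2, 3, 6 and Corollary 4 are new also for odd $d$.

**Sources of ideas.** Our bead sets are a form of the doubling construction used in [GO]. Lemma 8 is a lattice-path version of the two-runner comparisons in [BGO] and [CGJ]. Section 5 is inspired by the level-$t$ affine Weyl group actions of [F] and [Y]. Constructing bar cores of prescribed size from sums of squares is a classical device; see [K].

## 2. Definitions and statements

We write $\uplus$ for the sum of multisets. An intersection of multisets takes the least multiplicity. The symbol $[P]$ is $1$ if $P$ holds and $0$ otherwise.

### Beads and bars

Put
$$X(\lambda)=\lambda\cup\{-x: x\ge0,\ x\notin\lambda\}.$$
Its elements are *beads*, and the other integers are *gaps*. Thus $0$ is a bead, and for $x\neq0$ exactly one of $\pm x$ is a bead.

A *bar* is a set $\{x,y\}$ of two distinct beads with $x+y>0$. Its *length* is $x+y$. The bars with larger bead $a\in\lambda$ have lengths
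$$\{a+b: b\in\lambda,\ b<a\}\ \cup\ \big(\{1,\dots,a\}\setminus\{a-b:b\in\lambda,\ b<a\}\big),$$
so this agrees with the usual definition. *Removing* the bar replaces $x,y$ by $-x,-y$.

Fix $d\ge1$. We write $\lambda\succeq_d\mu$ if $\mu$ is obtained from $\lambda$ by removing zero or more bars of length divisible by $d$.

### Runners

The residue classes modulo $d$ are called *runners*. A runner $r$ is *special* if $r=-r$. The special runners together consist of the multiples of $e=d/\gcd(d,2)$.

A *Maya set* on a runner is a subset $A=\{a_1>a_2>\cdots\}$ containing all sufficiently negative elements of the runner. Let $p(A)_i$ be the number of elements of the runner below $a_i$ and not in $A$. Then $p(A)$ is a partition, and
$$a_i=c(A)+d\,(p(A)_i-i+1)\tag{1}$$
for a unique integer $c(A)$. Moving a bead along the runner preserves $c(A)$. Put $\bar A=\{c(A),c(A)-d,\dots\}$, and call $A$ *flush* if $A=\bar A$.

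The dual $A^*$ consists of the negatives of the elements of the runner not in $A$. It is a Maya set on the opposite runner, with $c(A^*)=-c(A)-d$.

Let $X_r$ be the set of beads of $\lambda$ on runner $r$, and let $M_r=X_r\setminus\{0\}$. Then
$$X_r^*=M_{-r},\qquad M_r^*=X_{-r}.\tag{2}$$
Write $x_{r,i}$ and $m_{r,i}$ for the $i$th largest elements of $X_r$ and $M_r$. The partitions $\nu^r=p(M_r)$ form the *quotient* of $\lambda$. We write $(i,j)\in\nu^r$ when $1\le j\le\nu^r_i$.

### The reduced core

Let $n_r$ be the number of parts of $\lambda$ on runner $r$, minus the number on runner $-r$. This is the net number of beads that runner $r$ gains in passing from $X(\varnothing)$ to $X(\lambda)$. Define
$$\varphi(x)=x+dn_r\qquad(x\text{ on runner }r).$$
Then $\varphi(-x)=-\varphi(x)$, and $\varphi$ fixes the special runners pointwise. The *reduced core* $\kappa$ and the *quotient partition* $q$ of $\lambda$ are the strict partitions defined by
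$$X(\kappa)=\varphi(X(\varnothing)),\qquad X(q)=\varphi^{-1}(X(\lambda)).$$
Thus $X_r(\kappa)=\bar X_r$ and $M_r(\kappa)=\bar M_r$, and $\kappa$ has no part on a special runner. The partition $q$ has empty reduced core and the same quotient as $\lambda$.

Removing a bar of length divisible by $d$ preserves all $n_r$. A non-flush runner $r\ne d/2$ has a bead $x$ with a gap at $x-d$, and then $\{x,d-x\}$ is a bar of length $d$. So for odd $d$ we have $\kappa=\bar c_d(\lambda)$ and $q=\bar q_d(\lambda)$.

Suppose $d=2h$ and $\lambda$ has $t$ parts on runner $h$. On this runner, removing a $d$-bar lowers a part by $d$, and any two parts form a bar of length divisible by $d$. Therefore:

- Removing bars of length $d$ ends at $\kappa\cup\{h,3h,\dots,(2t-1)h\}$.
- Removing bars of length divisible by $d$ ends at $\kappa$ if $t$ is even, and at $\kappa\cup\{h\}$ if $t$ is odd.

These are the two classical cores. For $d=4$, the reduced core is the $\bar4$-core of Bessenrodt and Olsson, which determines the $2$-block of a spin character [BO].

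### The decomposition

**Theorem 1.** *Let $d\ge1$, and let $\lambda$ be a strict partition. For a bar $\{x,y\}$ of $q$ with $x>y$, put*
$$\theta(x,y)=\begin{cases}2|\varphi(x)|&\text{if $y=0$ and $\varphi(x)<0$,}\\ |\varphi(x)+\varphi(y)|&\text{otherwise.}\end{cases}$$
*Then*
$$\mathcal B(\lambda)=\mathcal B(\kappa)\uplus\{\theta(x,y):\{x,y\}\text{ a bar of }q\}.$$
*In particular $\mathcal B(\kappa)\subseteq\mathcal B(\lambda)$, and*
$$\frac{f(\lambda)}{f(\kappa)}=\frac{|\lambda|!}{|\kappa|!}\cdot\frac{2^{\lfloor(\zeta(\kappa)+\zeta(q))/2\rfloor-\lfloor\zeta(\kappa)/2\rfloor}}{\prod_{\{x,y\}\text{ a bar of }q}|\varphi(x)+\varphi(y)|}.$$

For odd $d$, the number $\varphi(x)+\varphi(y)$ is the modified length of [GO]. For a part $x$ of $q$ we have $\varphi(x)\notin X(\kappa)$, so $\varphi(x)<0$ exactly when $|\varphi(x)|$ is a part of $\kappa$. Hence the odd case of Theorem 1 is precisely [GO, Theorem 4.1].

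Put $u_r=c(X_r)+d/2$ for non-special $r$, and $u_r=0$ for special $r$. These numbers depend only on $\kappa$. Let $\sigma=\{a/e:a\in\lambda,\ e\mid a\}$. We attach weighted *labels* to the boxes $(i,j)\in\nu^r$ as follows.

| Family | Label | Condition | Weight |
|---|---|---|---|
| I | $(r,s,i,j)$ | $u_r>u_s$ | $\lvert m_{r,i}+x_{s,j}\rvert$ |
| II | $(r,r,i,j)$ | $u_r\neq0$ and $i>j$ | $\lvert x_{r,i}+x_{r,j}\rvert$ |
| III | $(r,r,i,i)$ | $u_r<0$ and $i=j$ | $\max(x_{r,i},-2x_{r,i})$ |

**Theorem 2.** *For every $d\ge1$ and every strict partition $\lambda$,*
$$\mathcal B(\lambda)=\mathcal B(\kappa)\ \uplus\ \{eb:b\in\mathcal B(\sigma)\}\ \uplus\ \{\text{weights of the labels}\}.$$
*The equality is realised by an explicit bijection. It matches each bar of $\kappa$ with a bar of $\lambda$ of the same length on the same runners.*

By (1), for $r,s\neq0$ a weight in family I is the generalised hook length
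$$|u_r+u_s+d(\nu^r_i+\nu^s_j-i-j+1)|.$$

*Example.* Take $\lambda=(5,2)$ and $d=4$. Then $\kappa=\sigma=(1)$, $\nu^0=\varnothing$, $\nu^1=\nu^2=\nu^3=(1)$ and $u_1=3=-u_3$. The core contributes $1$, and $\sigma$ contributes $2$. Family I contributes $5,7,4,1$, and family III contributes $2$.

### Optimal containment

Let $b_k(\lambda)$ be the number of bars of length $k$. For $a\in\mathbb Z/k$, let $b_{k,a}(\lambda)$ count those whose beads lie in the classes $a$ and $-a$ modulo $k$. Conditions excluding the class $k/2$ are vacuous when $k$ is odd.

**Theorem 3.** *Let $d,k\ge1$, and let $\mu$ be any strict partition, with reduced $d$-core $\kappa$. Then*
$$\min_{\lambda\succeq_d\mu}b_k(\lambda)=b_k(\kappa)+\varepsilon_k .$$
*Here $\varepsilon_k=0$ if $k\nmid d$. If $k\mid d$, then $\varepsilon_k$ is the number of sets $\{a,-a\}\subseteq\mathbb Z/k$ such that*
$$a\ne k/2\qquad\text{and}\qquad b_{k,a}(\kappa)=0<b_{k,a}(\mu).$$

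This determines $\bigcap_{\lambda\succeq_d\mu}\mathcal B(\lambda)$ completely. It exceeds $\mathcal B(\kappa)$ only by divisors of $d$.

**Corollary 4.** *Let $d\ge3$. Then $\mathcal B(\mu)\subseteq\mathcal B(\lambda)$ for all $\lambda\succeq_d\mu$ if and only if $\mu$ is its own reduced core, or $d=4$ and $\mu=(2)$.*

**Theorem 5.** *Let $d=2h$, let $\kappa$ be a reduced core, and let $t\ge1$. As $\lambda$ runs over the strict partitions with reduced core $\kappa$ and exactly $t$ parts on runner $h$,*
$$\bigcap_\lambda\mathcal B(\lambda)=\mathcal B(\kappa)\uplus\{k\ge1: k\mid h,\ k\text{ divides no part of }\kappa\}.$$

The right side does not depend on $t$, so this covers both classical cores whenever they differ from $\kappa$.

Finally, let $\mathcal P(\kappa,w)$ be the set of strict partitions of $|\kappa|+ew$ with reduced core $\kappa$. For $w\geq1$ it labels the spin characters of a $d$-block if $d$ is an odd prime [H], and those of a $2$-block if $d=4$ [BO].

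**Theorem 6.** *For every $d\geq 1$ and reduced core $\kappa$ there is a constant $K$ such that, for every $w\ge1$,*
$$\bigcap_{\lambda\in\mathcal P(\kappa,w)}\mathcal B(\lambda)=\mathcal B(\kappa)\uplus S_w,$$
*where $S_w$ is a set of distinct positive integers less than $K$.*

We do not determine the individual sets $S_w$.

## 3. Walks

View a finite word in $+$ and $-$ as a walk on $\mathbb Z$ starting at $0$. Let $T$ be its endpoint. A step is *inward* if it decreases the distance from $0$.

**Lemma 7.** *For either sign $\eta$, the steps of sign $\eta$ are in explicit bijection with the inward steps, apart from exactly $\max(\eta T,0)$ leftover steps of sign $\eta$.*

*Proof.* The successive crossings of any edge $[n,n+1]$ alternate between outward and inward, starting with outward. Pair each inward crossing with the preceding crossing of the same edge. Each pair contains exactly one inward step and exactly one step of sign $\eta$; match these.

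An edge has an unpaired crossing exactly when it separates $0$ from $T$. So there are $|T|$ unpaired steps, all with the sign of $T$. ∎

Let $A,B$ be Maya sets on runners $r,s$, and let $k$ be any integer congruent to $r+s$ modulo $d$. Run through the elements $x$ of runner $r$ in increasing order, and write

- $+$ if $x\in A$ and $k-x\in B$;
- $-$ if $x\notin A$ and $k-x\notin B$;
- nothing otherwise.

This gives a finite word $W_k(A,B)$. Its $+$ steps are the pairs $(x,k-x)\in A\times B$ with sum $k$. Its $-$ steps are the pairs $(x-k,-x)\in B^*\times A^*$ with sum $-k$. Write $a_i,b_i,a_i^*,b_i^*$ for the $i$th largest elements of the four sets.

**Lemma 8.**

(a) *The words $W_k(A,B)$ and $W_k(\bar A,\bar B)$ have the same endpoint. All steps of the latter have the same sign.*

(b) *A $+$ step $(a_i,b_j)$ is inward if and only if $(i,j)\in p(A)$. A $-$ step $(b_i^*,a_j^*)$ is inward if and only if $(i,j)\in p(B^*)$.*

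*Proof.* The increment at $x$ is $[k-x\in B]-[x\notin A]$. Moving a bead of $A$ or of $B$ does not change the sum of these increments. In the flush word, the $+$ steps occur at $k-c(B)\le x\le c(A)$, and the $-$ steps at $c(A)<x<k-c(B)$. One of these ranges is empty. This proves (a).

The height of the walk just before $x$ is
$$\#\{y\in B:y>k-x\}-\#\{z\text{ on runner }r: z<x,\ z\notin A\}.$$
At the $+$ step $(a_i,b_j)$ this equals $(j-1)-p(A)_i$, which is negative exactly when $j\le p(A)_i$. At the $-$ step $(b_i^*,a_j^*)$ it equals $p(B^*)_i-(j-1)$, which is positive exactly when $j\le p(B^*)_i$. ∎

## 4. The bijection

### Proof of Theorem 2

We use only the following properties of $u$:

- (U1) $u_{-r}=-u_r$.
- (U2) If $u_r=u_s$, then $r=s$ or both runners are special.
- (U3) If $u_r<0$, then $c(X_r)<0$.

They follow from the definition, from (2), and from $c(X_r)\equiv r\pmod d$.

**Step 1: both beads on special runners.** The beads on the special runners form the set $eX(\sigma)$. So these bars have lengths $eb$ with $b\in\mathcal B(\sigma)$. The core has no such bars.

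**Step 2: family I.** For $u_r>u_s$, say that a bar has *type* $(r,s)$ if it is $\{m,x\}$ with $m\in M_r$ and $x\in X_s$. The involution $(r,s)\mapsto(-s,-r)$ acts on the types.

Its fixed points have $s=-r$. By (2), $-x_{-r,j}$ is the $j$th smallest element of runner $r$ not in $M_r$. Hence $m_{r,i}+x_{-r,j}>0$ exactly when $(i,j)\in\nu^r$. So the bars of type $(r,-r)$ correspond directly to the labels $(r,-r,i,j)$. The core has none.

From each two-element orbit, choose the member $(r,s)$ with $u_r+u_s>0$. Consider the words $W_k(M_r,X_s)$ for all $k\equiv r+s\pmod d$. Here $k\ne0$. By (2), the steps of sign $\operatorname{sgn}k$ are

- the bars of type $(r,s)$ and length $k$, if $k>0$;
- the bars of type $(-s,-r)$ and length $-k$, if $k<0$.

By Lemma 8(b), the inward steps of all these words are exactly the labels $(r,s,i,j)$ and $(-s,-r,i,j)$. Those in $W_k$ have weight $|k|$.

Apply Lemma 7 with $\eta=\operatorname{sgn}k$. By Lemma 8(a), the number of leftover bars equals the number of bars of $\kappa$ of the same type and length. Match these in the order in which they occur in the two words.

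**Step 3: families II and III.** By (U2), the remaining bars are of two kinds: those with both beads on one non-special runner, and those of the form $\{x,0\}$ with $x\in X_r$ and $u_r<0$.

Fix $r$ with $u_r<0$. Put $A=X_r$ and $c=c(A)$, so that $c<0$ and $A^*=X_{-r}$. By (1), $(i,i)\in\nu^r$ exactly when $x_{r,i}>c$. Thus the labels of family III on this runner correspond to the beads $x\in A$ with $x>c$.

If $x>0$, match the label with the bar $\{x,0\}$. This uses every such bar, and $\kappa$ has none. There remain the labels with $c<x<0$, of weight $-2x$.

For $k\equiv2r\pmod d$, let $W'_k$ be the initial segment $x<k/2$ of $W_k(A,A)$. Again $k\neq0$. Its steps of sign $\operatorname{sgn}k$ are the bars of length $|k|$ within runner $r$ if $k>0$, and within runner $-r$ if $k<0$. In both cases of Lemma 8(b), the condition $x<k/2$ says that $i>j$. So the inward steps of the words $W'_k$ are exactly the labels of family II on the runners $\pm r$.

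Apply Lemma 7 with $\eta=\operatorname{sgn}k$. It remains to account for the leftover bars. Let $T'$ be the endpoint of $W'_k$, and let $\bar T'$ be the corresponding endpoint for $\bar A$. The full words are symmetric under $x\mapsto k-x$, and they have equal endpoints by Lemma 8(a). Comparing their middle steps gives
$$T'=\bar T'+[k/2\in\bar A]-[k/2\in A].\tag{3}$$

Suppose $k/2\le c$. Then $k<0$, and the flush word has no $-$ steps. By (3), $T'\ge\bar T'\ge0$. So there are neither core bars nor leftover bars.

Suppose $k/2>c$. Then the flush word has no $+$ steps, so $\bar T'\le0$, and $T'=\bar T'-[k/2\in A]$. If $k>0$, there are again neither core bars nor leftover bars. If $k<0$, there are $|\bar T'|$ core bars and $|\bar T'|+[k/2\in A]$ leftover bars. Match the first $|\bar T'|$ leftover bars with the core bars, in order. One further bar is left exactly when $k=2x$ with $x\in A$ and $c<x<0$. Match it with the label of family III belonging to $x$, whose weight is $|k|$.

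Every bar and every label has now been used exactly once. Each core bar has been matched with a bar of the same length on the same runners. ∎

A matched bar and label in family I or II are either the same pair of beads or steps of the same word. This gives the following property.

**(P)** If the bar $\{x,y\}$ is matched with a label $(r,s,i,j)$ of family I or II, then for some sign $\eta$ its beads lie on the runners $\eta r,\eta s$, and $x+y=\eta(m_{r,i}+x_{s,j})$.

### Proof of Theorem 1

We have $c(X_r(q))=c(X_r(\varnothing))<0$ for all $r\ne0$. So the function $u$ defined from $\lambda$ also satisfies (U1)–(U3) for $q$. Apply the construction above to both partitions with this same $u$.

They have the same $\sigma$ and the same labels, and the reduced core of $q$ is empty. Composing the two bijections matches the bars of $q$ with the bars of $\lambda$ not assigned to $\kappa$. We claim that the image of $\{x,y\}$ has length $\theta(x,y)$.

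The beads $x_{r,i}$ and $m_{r,i}$ of $\lambda$ are the images under $\varphi$ of those of $q$. For bars from Step 1 the length is unchanged and equals $\varphi(x)+\varphi(y)$. For families I and II, property (P) for $q$ gives
$$\varphi(x)+\varphi(y)=\eta\big(m_{r,i}(q)+x_{s,j}(q)+dn_r+dn_s\big)=\eta\big(m_{r,i}(\lambda)+x_{s,j}(\lambda)\big).$$
So the image has length $|\varphi(x)+\varphi(y)|$.

Every bead of $q$ on runner $r$ above $c(X_r(\varnothing))$ is positive. So family III corresponds exactly to the bars $\{x,0\}$ of $q$ with $x$ on a runner where $u_r<0$. The image of such a bar has length $\max(\varphi(x),-2\varphi(x))=\theta(x,0)$.

Finally, if a part $x$ of $q$ on runner $r$ has $\varphi(x)<0$, then $n_r<0$, so $c(X_r)<-d$ and $u_r<0$. Hence the exceptional clause in $\theta$ occurs only in family III. This proves the claim and the decomposition.

Counting bars gives $|\lambda|=|\kappa|+|q|$. Let $\delta=\#\{x\in q:\varphi(x)<0\}$. Since $X(\lambda)\setminus X(\kappa)=\varphi(q)$, the partition $\lambda$ arises from $\kappa$ by deleting $\delta$ parts and adding $\ell(q)-\delta$ parts. Thus $\zeta(\lambda)=\zeta(\kappa)+\zeta(q)+2\delta$. In Morris's formula the resulting factor $2^\delta$ cancels the $\delta$ doublings in $\theta$. This gives the degree formula. ∎

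## 5. Large partitions with few bars of length $k$

Fix $k\ge1$. For $a\in\mathbb Z/k$, record the gaps and beads in the class $a$ as $0$s and $1$s, in increasing order, to form a word $V_a$:

- If $2a\ne0$, use all positions in the class.
- If $a=k/2$, use only the positive positions.
- If $a=0$, use only the positive positions, and prefix a $0$.

Then
$$b_{k,a}=\text{the number of occurrences of }01\text{ as adjacent letters in }V_a.\tag{4}$$
Indeed, write a bar as $\{x,k-x\}$, taking $x$ in class $a$ if $2a\neq0$, and taking $x$ to be the larger bead otherwise. For $x\ne k$, the number $k-x$ is a bead exactly when $x-k$ is a gap. The prefixed $0$ accounts for $x=k$.

In particular, for $a\ne k/2$ we have $b_{k,a}=0$ exactly when the classes $\pm a$ are flush as runners for the modulus $k$. For $a=0$ this says that no part is divisible by $k$.

Put $g=\gcd(k,d)$, $N=d/g$ and $L=Nk=\operatorname{lcm}(k,d)$. The word "runner" continues to mean a class modulo $d$.

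**Lemma 9.** *Let $\kappa$ be a reduced core and let $\rho\in\mathbb Z/g$. For each $t\ge1$ there is a strict partition $\lambda_t$ with reduced core $\kappa$ such that:*

(i) *$X(\lambda_t)$ and $X(\kappa)$ agree outside the classes $\pm\rho$ modulo $g$.*

(ii) *On each runner $r\equiv\pm\rho\pmod g$, the number of parts of $\lambda_t$ tends to infinity with $t$. If this runner is $d/2$, the number is exactly $t$.*

(iii) *$b_k(\lambda_t)=b_k(\kappa)+1$ if $k\mid d$, $\rho\ne k/2$ and $b_{k,\rho}(\kappa)=0$. Otherwise $b_k(\lambda_t)=b_k(\kappa)$.*

*Proof.* Let $z$ lie in the class $a$ modulo $k$, with $z>0$ if $2a=0$. Let $R=\{z,z+k,z+2k,\dots\}$, which is disjoint from $-R$. An *insertion at $z$* has three steps:

1. Move every bead in $R$ up by $tL$.
2. Put new beads at $z,z+k,\dots,z+tL-k$.
3. Adjust $-R$ so that, for each $x\in R$, exactly one of $\pm x$ is a bead.

This inserts $1^{tN}$ into $V_a$. The moved beads stay on their runners, and the new beads meet each runner $r\equiv a\pmod g$ exactly $t$ times. Taking step 3 into account, $n_r$ changes by
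$$t\,[r\equiv a \bmod g]-t\,[r\equiv-a\bmod g].\tag{5}$$
We always choose $z$ independently of $t$. The new beads then give a number of parts tending to infinity on each runner $r\equiv a\pmod g$.

*Case 1: $2\rho=0$ in $\mathbb Z/g$.* Choose a lift $a\in\mathbb Z/k$ of $\rho$. If $k\nmid d$ there are $k/g\ge2$ lifts, and we choose $a\ne0$. Make one insertion: at the position of a $1$ of $V_a$ if there is one, and otherwise at the least positive position in class $a$. By (5), the reduced core is unchanged.

By (4), $b_k$ is unchanged unless $a=0$ and $V_0$ contains no $1$, in which case it increases by one. If $k\mid d$, then $a=\rho$ is $0$ or $k/2$. This gives (iii).

Suppose that $d$ is even and $d/2\equiv\rho\pmod g$, which can only occur in Case 1. The class $a$ meets runner $d/2$ in a single class $E$ modulo $L$. Before the insertion, the beads on this runner are exactly its negative elements.

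- If $2a=0$, the insertion creates exactly $t$ positive beads on this runner.
- If $2a\neq0$, all negative elements of $E$ are still beads afterwards, and $E$ has gained $t$ beads. So there are $t$ parts in $E$ and none in $-E$.

This completes (ii).

*Case 2: $2\rho\ne0$ and $k\nmid d$.* Choose lifts $a$ of $\rho$ and $a'$ of $-\rho$, with $a'\ne-a$. The four classes $\pm a,\pm a'$ are distinct. Make one insertion at a bead in class $a$, and one at a bead in class $a'$. The changes (5) cancel, and $b_k$ is unchanged by (4).

*Case 3: $2\rho\ne0$ and $k\mid d$.* Now $g=k$. Choose adjacent positions $z-k,z$ at which $V_\rho$ reads $01$, if possible. Otherwise choose those at which it reads $10$. Make insertions at $z$ and at $k-z$. They alter disjoint sets of positions, and the changes (5) cancel.

Together they insert $0^{tN}1^{tN}$ between the two chosen letters. The number of occurrences of $01$ is unchanged if it was positive, and becomes one if it was zero. ∎

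## 6. Proofs of the optimality statements

### Proof of Theorem 3

*Lower bound.* Let $\lambda\succeq_d\mu$. Its reduced core is $\kappa$, so $b_k(\lambda)\ge b_k(\kappa)$ by Theorem 2. If $k\mid d$, the preservation of runners in that theorem gives
$$b_{k,a}(\lambda)\ge b_{k,a}(\kappa)\qquad\text{for every }a\in\mathbb Z/k.\tag{6}$$

Suppose that $k\mid d$, $a\ne k/2$ and $b_{k,a}(\lambda)=0$. The classes $\pm a$ are flush, so no bar of length divisible by $k$ has a bead in them. They therefore remain unchanged throughout the passage from $\lambda$ to $\mu$, and $b_{k,a}(\mu)=0$.

Hence (6) is strict for every set $\{a,-a\}$ counted by $\varepsilon_k$. Summing gives $b_k(\lambda)\ge b_k(\kappa)+\varepsilon_k$.

*Attainment.* Call $\{\rho,-\rho\}\subseteq\mathbb Z/g$ *inactive* if $k\mid d$, $\rho\ne k/2$ and $b_{k,\rho}(\mu)=0$. Otherwise call it *active*. On inactive classes $X(\mu)$ is flush modulo $k$, hence modulo $d$, so it agrees with $X(\kappa)$.

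Starting from $\kappa$, make the modification of Lemma 9 on every active set, with a common large $t$. If $d$ is even, choose $t$ with the same parity as the number of parts of $\mu$ on runner $d/2$.

These modifications alter disjoint sets of positions, and a bar of length $k$ has both beads in a single set of classes $\{\rho,-\rho\}$. So the resulting partition $\lambda$ has reduced core $\kappa$, and
$$b_k(\lambda)=b_k(\kappa)+\varepsilon_k .$$

It remains to show that $\lambda\succeq_d\mu$ for large $t$. We treat each set of runners $\{r,-r\}$ separately. On inactive classes there is nothing to do.

Let $r$ be active and non-special. The sets $X_r(\lambda)$ and $X_r(\mu)$ have the same value of $c$. By Lemma 9(ii) and (1), $\nu^r(\lambda)$ contains an arbitrarily large square, and so contains $\nu^r(\mu)$. Remove the extra boxes one at a time. Each removal moves a bead $x$ to a gap $x-d$, and is achieved by removing the bar $\{x,d-x\}$.

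Let $r$ be active and special, and let $\mu$ have $j$ parts on this runner. For large $t$, the partition $\lambda$ has at least $j$ parts on it exceeding every part of $\mu$. Keep $j$ of these and remove all its other parts on the runner. If $r=0$, remove them singly. If $r=d/2$, remove them in pairs, which is possible by the parity of $t$. Then lower the $j$ remaining parts to those of $\mu$. Each operation removes a bar of length divisible by $d$. ∎

### Proof of Corollary 4

The intersection in Theorem 3 is contained in $\mathcal B(\mu)$. So the stated property is equivalent to
$$\sum_k\varepsilon_k=|\mu|-|\kappa|.\tag{7}$$
This holds if $\mu=\kappa$. It also holds for $d=4$ and $\mu=(2)$, where $\varepsilon_1=\varepsilon_2=1$.

Conversely, assume (7). Let $j$ be the number of sets $\{r,-r\}$ with $r\neq d/2$ on which $X(\mu)$ is not flush. Let $\delta=1$ if $d$ is even and $\mu$ has a part on runner $d/2$. Otherwise let $\delta=0$, and omit the terms involving $\delta$ below.

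We can remove a $d$-bar from each of the $j$ sets and delete $\delta$ parts on runner $d/2$, without changing the reduced core. Hence
$$|\mu|-|\kappa|\ge jd+\delta d/2 .$$

If $\{a,-a\}$ is counted by $\varepsilon_k$, then $X(\mu)$ and $X(\kappa)$ differ on these classes. So it is the image modulo $k$ of one of the $j$ sets, or of $\{d/2\}$ when $\delta=1$. The latter requires $k\mid d/2$, since $a\ne k/2$. Writing $\tau(n)$ for the number of divisors of $n$, we get
$$\sum_k\varepsilon_k\le j\,\tau(d)+\delta\,\tau(d/2).$$

Now $\tau(n)\le n$, with strict inequality for $n\ge3$. So (7) forces $j=0$. If $\delta=0$, then $\mu=\kappa$. If $\delta=1$, then (7) forces $d=4$, $\mu=\kappa\cup\{2\}$ and $\varepsilon_1=1$. The last condition gives $b_1(\kappa)=0$, so $\kappa=\varnothing$. ∎

### Proof of Theorem 5

If $k\mid h$, every $\lambda$ under consideration has a part divisible by $k$, so $b_{k,0}(\lambda)>0$. Also, $b_{k,0}(\kappa)=0$ exactly when $k$ divides no part of $\kappa$. Inequality (6) holds for every $\lambda$ with reduced core $\kappa$. Together with Theorem 2, this shows that each $\mathcal B(\lambda)$ contains the stated multiset.

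For the reverse inclusion, fix $k$ and apply Lemma 9 with $\rho=h\bmod g$. The partition $\lambda_t$ has reduced core $\kappa$ and exactly $t$ parts on runner $h$. When $k\mid d$, the class $\rho$ is $0$ if $k\mid h$, and is $k/2$ otherwise. So Lemma 9(iii) gives exactly the asserted multiplicity of $k$. ∎

### Proof of Theorem 6

The intersection contains $\mathcal B(\kappa)$ by Theorem 1. The partition $\kappa\cup\{ew\}$ belongs to $\mathcal P(\kappa,w)$. Each of its bars is a bar of $\kappa$ or contains the bead $ew$, and at most one bar of each length contains that bead. So $S_w$ has no repeated elements.

It remains to find, for all large $k$ and all $w$, a member of $\mathcal P(\kappa,w)$ with no bar of length $k$. Put $J=\lfloor k/(4e)\rfloor$. Choose $K$, depending only on $d$ and $\kappa$, so that for every $k\ge K$:

- all parts of $\kappa$ are at most $k/4$;
- the interval $(k/4,k/2)$ contains sixteen consecutive multiples $a_1<\dots<a_{16}$ of $d$;
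- $J(J+1)/2\ge2kd^2$.

Write $ew=2kd^2m+ew'$ with $m\geq0$ and $0\le ew'<2kd^2$. Then $w'$ is a sum of distinct integers in $[1,J]$. Multiplying them by $e$ gives a set $Y$ of multiples of $e$, each at most $k/4$, with sum $ew'$.

By Lagrange's theorem, $m=v_1^2+\dots+v_4^2$ with $v_i\ge0$. For each $i$, take the four arithmetic progressions with difference $k$, with $dv_i$ terms each, and with first terms
$$a_{4i-3},\qquad k-a_{4i-2},\qquad k-a_{4i-1},\qquad a_{4i}.$$
These first terms sum to $2k$. So the four progressions have total
$$2k\,dv_i+4k\binom{dv_i}{2}=2kd^2v_i^2 .$$

Let $\lambda$ be the union of $\kappa$, $Y$ and the sixteen progressions. The union is disjoint, and $|\lambda|=|\kappa|+ew$.

The set $Y$ lies on special runners. Each progression is equally distributed over the runners divisible by $\gcd(k,d)$. Hence neither affects any $n_r$, and $\lambda$ has reduced core $\kappa$.

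Finally, $k$ is not a part of $\lambda$, no two parts sum to $k$, and $x-k$ is a part whenever $x>k$ is. Thus $b_k(\lambda)=0$. ∎
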